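# Sharp Gaussian fluctuation theorems for random matrices with large classes of dependent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenker and Schulz-Baldes proved a central limit theorem for traces of polynomials in a random matrix whose entries split into independent classes of size $n^{o(1)}$. They also showed that Chebyshev polynomials diagonalize the covariance. We extend the central limit theorem, with asymptotically independent Chebyshev traces, to classes of size $n^{1/2-\gamma}$. After normalizing by the square root of the class size, we reach classes of size $o(n)$ and $C^2$ test functions, provided each class meets each row boundedly often. Both thresholds are sharp. We also prove a normal approximation bound whose order is optimal for bounded entries and bounded row multiplicity. The joint law inside a class is arbitrary.

## 1. Setting and results

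Partition $[n]^2$ into classes $c$, each invariant under $(i,j)\mapsto(j,i)$, and write $\sim$ for the equivalence relation. Let $[B]_c$ be the matrix that agrees with $B$ on $c$ and vanishes elsewhere.

Let $X=(x_{ij})=n^{-1/2}(a_{ij})$ be Hermitian with centered entries, and assume that the matrices $X_c=[X]_c$ are independent. This is the form of independence used in the proofs of the source paper [SS]. Put
$$L=\max_c\#c,\qquad D=\max_{c,i}\#\{j:(i,j)\in c\},\qquad K_p=\max_{i,j}\|a_{ij}\|_p,$$
$$\hat\alpha_0=\#\{(i,q,j):(i,q)\sim(q,j),\ i\ne j\}.$$
In the notation of [SS], $L=\alpha_2$ and $D=\alpha_3\le L$. We assume $L\le n$ throughout and set $v=L/n$. The moment hypothesis of [SS] is
$$\sup_n K_p<\infty\quad\text{for every finite }p.\tag{M}$$

We write $G^\circ=G-EG$. For matrices, $|B|$ is the Hilbert–Schmidt norm and $\|B\|$ the operator norm. The variable $\mathcal N$ is standard normal, and $\mu$ is the semicircle law on $[-2,2]$. The Chebyshev polynomials are
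$$T_m(2\cos\phi)=2\cos m\phi,\qquad U_m(2\cos\phi)=\frac{\sin (m+1)\phi}{\sin\phi}.$$
The $U_m$ are orthonormal in $L^2(\mu)$, and $T_m'=mU_{m-1}$.

### Previous results

Assume (M), $E|a_{ij}|^2=1$ for $i\neq j$, $L=n^{o(1)}$ and $\hat\alpha_0=O(n^{2-\gamma})$. The main theorem of [SS] states that
$$\operatorname{Cov}(\operatorname{Tr}T_m(X),\operatorname{Tr}T_l(X))=\mathbf 1_{m=l}V_n(m)+o(1),\tag{1.1}$$
where $V_n(m)$ is an explicit sum over dihedral pairings. Moreover, the normalized traces with $\liminf V_n(m)>0$ converge to independent Gaussians. The extension to non-polynomial functions is posed there as a question.

The relevant later work that I know is listed below. This account, and hence the claim of novelty, is from memory.

- **Class dependence.** Friesen, Löwe and Stolz (2013) adapted [SS] to sample covariance matrices, again with small classes and polynomials.
- **Independent entries.** Lytova–Pastur (2009), Shcherbina (2011), Sosoe–Wong (2013) and Landon–Sosoe (2022) treated increasingly rough test functions. Bao–He (2023) obtained near-optimal rates.
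- **Gaussian structure.** Chatterjee's second-order Poincaré inequalities (2009) give normal approximation for jointly Gaussian entries with arbitrary covariance, and for suitable smooth functions of Gaussians. They do not cover arbitrary class laws or identify the variance. Diaz–Mingo–Belinschi (2020) treated block Gaussian matrices.
- **Particular patterns.** There are central limit theorems for Toeplitz and related matrices, for example Liu–Sun–Wang (2012).
- **Other spectral questions.** Bandeira–Boedihardjo–van Handel (2023) and Brailovskaya–van Handel (2024) determine the spectrum to first order for classes of nearly linear size. Erdős–Krüger–Schröder (2019) prove local laws under decay of correlations.

I know of no fluctuation theorem for general partitions with polynomially large classes and arbitrary class laws.

### New results

For real $f$ with $f'(x)=\int e^{itx}\nu(dt)$, let $\|f\|_*=\int(1+|t|)^3|\nu|(dt)$. This is finite for $f\in C_c^5$ and for $f(x)=x$. For centered $W$ of variance one, let
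$$\operatorname{dist}(W,\mathcal N)=\sup\{|Eh(W)-Eh(\mathcal N)|:\ h\in C^3,\ \|h''\|_\infty,\|h'''\|_\infty\le1\}.$$
Convergence in this distance implies convergence in law.

**Theorem 1.** *Let $8\le p\le\infty$, $K_p\le K$, $\|f\|_*<\infty$, $F=\operatorname{Tr}f(X)$ and $\sigma^2=\operatorname{Var}F>0$. Then*
$$\operatorname{dist}(F^\circ/\sigma,\mathcal N)\le C_{p,K}\|f\|_*\frac{\delta}{\sigma},\qquad \delta=\frac L{\sqrt n}\Big(D^{3/4}+(n/L)^{1/p}\Big).$$

No condition on $\hat\alpha_0$ or on equality of variances is needed. For $D=O(1)$, the criterion $\sigma/\delta\to\infty$ is best possible for every $p$ and every $L\ge2$. For $p=\infty$ the rate is also optimal (Section 6).

To describe the covariance, put $Q_0=I$ and
$$Q_m=\sum_{c_1,\dots,c_m\text{ distinct}}X_{c_1}\cdots X_{c_m},\qquad 
\Gamma_m=\begin{cases}\operatorname{Tr}Q_m,&m\ne2,\\ (\operatorname{Tr}X^2)^\circ,&m=2,\end{cases}\qquad V_m=E\Gamma_m^2$$
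for $m\geq1$. Also put
$$\eta=n^{-1/2}|EX^2-I|,\qquad\theta=\sqrt{L/n}+\eta .$$
If (M) holds and $E|a_{ij}|^2=1$ for $i\ne j$, then
$$\eta^2\le C(1+\hat\alpha_0)/n^2.\tag{1.2}$$
Indeed, the diagonal entries of $EX^2$ are $1+O(1/n)$. The off-diagonal entries are bounded, and their moduli sum to at most $C\hat\alpha_0/n$.

**Theorem 2.** *Assume (M), $D=n^{o(1)}$ and $\eta\le1$.*

*(a) For all $m,l\ge1$ and $\varepsilon>0$,*
$$\|(\operatorname{Tr}T_m(X))^\circ-\Gamma_m\|_2=O(n^\varepsilon\sqrt L\,\theta),$$
$$\operatorname{Cov}(\operatorname{Tr}T_m(X),\operatorname{Tr}T_l(X))=\mathbf 1_{m=l}V_m+O(n^\varepsilon L\theta).$$

*(b) Suppose $L\le n^{1/2-\gamma}$ and $L\eta^2\le n^{-\gamma}$ for some $\gamma>0$. Then the variables $(\operatorname{Tr}T_m(X))^\circ/\sqrt{V_m}$, for those $m$ with $\liminf V_m>0$, converge jointly to independent standard Gaussians.*

*In both parts, $V_m$ may be replaced by the dihedral sum $V_n(m)$ of [SS].*

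By (1.2), this contains the results of [SS] quoted above. The exponent $1/2$ is sharp. In the unit-variance setting with $D=n^{o(1)}$, even the unnormalized identity (1.1) now holds for $L\le n^{1/3-\gamma}$ and $L^2\hat\alpha_0\le n^{2-\gamma}$.

Strong correlations make the variance of order $L$. On that scale we can go further. Put $\hat f_k=\pi^{-1}\int_0^\pi f(2\cos\phi)\cos k\phi\,d\phi$.

**Theorem 3.** *Assume (M), $D=O(1)$ and $L=o(n)$. Let $f\in C^2(\mathbb R)$ be real with $f''$ of polynomial growth, and let $F=\operatorname{Tr}f(X)$.*

*(a) We have $\operatorname{Var}F=O(L)$, and for every real $t$,*
$$Ee^{itF^\circ/\sqrt L}-e^{-t^2\operatorname{Var}F/(2L)}\to0.$$

*(b) If also $\eta\to0$, then*
$$\lim_{m\to\infty}\limsup_{n\to\infty}L^{-1/2}\Big\|F^\circ-\sum_{k=1}^m\hat f_k\Gamma_k\Big\|_2=0 .$$
*If moreover $V_k/L\to w_k$ for every $k$, then $F^\circ/\sqrt L\Rightarrow N(0,\sum_k w_k\hat f_k^2)$.*

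The condition $L=o(n)$ is sharp. For unit variances, $\hat\alpha_0=o(n^2)$ suffices for $\eta\to0$.

**Corollary 4.** *Let a group of order $T=T(n)=o(n)$ act on $[n]$. Suppose the stabilizers have bounded order and are trivial for all but $o(n)$ points. Let the entries be real and centered, satisfy (M) and $a_{ij}=a_{ji}=a_{gi,gj}$, and be otherwise independent. Suppose the diagonal entries have variance $s_d^2$, and the others have variance $1$ and fourth moment $m_4$. For $f$ as in Theorem 3,*
$$F^\circ/\sqrt T\Rightarrow N(0,\Sigma_f^2),\qquad \Sigma_f^2=s_d^2\hat f_1^2+2(m_4-1)\hat f_2^2+\sum_{k\ge3}2k\hat f_k^2 .$$
*If the $a_{ij}$, $f'$ and $f''$ are uniformly bounded, then also $\log Ee^{F^\circ/\sqrt T}\to\Sigma_f^2/2$.*

Theorem 1 of [SS] is the case of a fixed cyclic group and polynomial $f$. The corollary answers their question on non-polynomial $f$ in distribution, and for bounded entries in its original Laplace-transform form.

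I do not claim that the dependence on $D$, the exponent $1/3$ or the regularity of $f$ is optimal. For independent entries, rougher test functions are already known.

**Borrowed ideas.** We use Lindeberg's method, averaged over orderings with the weights of Chatterjee's *A new method of normal approximation* (2008). We also use the one-sided Efron–Stein argument for convex functions [BLM1]. Section 4 is modeled on Voiculescu's creation operators and on the link between Chebyshev polynomials and non-backtracking walks (see Feldheim–Sodin, 2010). Estimate (4.6) is related to the crossing bounds of Bandeira–Boedihardjo–van Handel.

## 2. A substitute for the Poincaré inequality

In Sections 2 and 3 assume $p\ge8$, $K_p\le K$, $K\geq1$ and $\|f\|_*\le1$. In particular $|f'|,|f''|\le1$.

Let $X'$ be an independent copy of $X$, and let $E'$ integrate over it. Let $E_c$ integrate out $X_c$, and put
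$$Y_c=X-X_c,\qquad Z_c=X_c-X'_c,\qquad\Delta_c=1-E_c.$$
The matrices $Y_c$ and $X-X'$ satisfy the present hypotheses with $2K$ in place of $K$.

The Efron–Stein inequality [BLM1, Chapter 3] states that
$$\operatorname{Var}G\le\sum_cE|\Delta_cG|^2.\tag{2.1}$$
Here $E|\Delta_cG|^2\le E|G(X)-G(Y_c)|^2$. For real $G$, we also have $E(\Delta_cG)^2=E(G(X)-G(X-Z_c))_+^2$.

We record four elementary facts. By Minkowski's inequality and $\sum_c\#c=n^2$, for finite $q\in[2,p]$,
$$\big\||X_c|\big\|_q\le K\sqrt{\#c/n},\qquad\sum_cE|X_c|^q\le K^qnv^{q/2-1}.\tag{2.2}$$
Next, $|\operatorname{Tr}X_cB|\le|X_c|\,|[B]_c|$ and $\sum_c|[B]_c|^2=|B|^2$. For a random matrix $B=B(X)$, independence and Jensen's inequality therefore give
$$\sum_cE|\operatorname{Tr}(X_cE_cB)|^2\le K^2v\,E|B|^2.\tag{2.3}$$
Cauchy–Schwarz in each row and the row-sum bound give
$$X_c^2\le D\operatorname{diag}(X_c^2),\qquad\|X_c\|\le D\max_{i,j}|x_{ij}|.\tag{2.4}$$
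Finally, if Hermitian $Y,\tilde Y$ have orthonormal eigenpairs $(\lambda_i,u_i)$ and $(\tilde\lambda_j,\tilde u_j)$, then
$$|g(Y)-g(\tilde Y)|^2=\sum_{i,j}|g(\lambda_i)-g(\tilde\lambda_j)|^2|\langle u_i,\tilde u_j\rangle|^2.\tag{2.5}$$
In particular, $|f'(Y)-f'(\tilde Y)|\le|Y-\tilde Y|$.

For a $C^1$ function $\Phi$ of a Hermitian matrix, define its gradient by $d\Phi(Y)[Z]=\operatorname{Tr}(\nabla\Phi(Y)Z)$. Thus $\nabla\operatorname{Tr}f(Y)=f'(Y)$.

**Lemma 5.** *The variable $\Lambda=\|\sum_c(v+|X_c|^2)X_c^2\|$ satisfies $\|\Lambda\|_2\le CD^{3/2}v$. Suppose a random matrix $\rho\ge0$ satisfies*
$$|\nabla\Phi(X-tX_c)-\nabla\Phi(X)|^2\le\operatorname{Tr}\rho X_c^2\quad\text{for all }c\text{ and }t\in[0,1].$$
*Then $\operatorname{Var}\Phi(X)\le Cv\,E|\nabla\Phi(X)|^2+CE[\Lambda\operatorname{Tr}\rho]$.*

*Proof.* Let $c(i,j)$ be the class of $(i,j)$. By (2.4), $\Lambda\le D\max_jS_j$, where
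$$S_j=\sum_i(v+|X_{c(i,j)}|^2)|x_{ij}|^2.$$
Each summand has $L^2$ norm at most $Cv/n$ and is independent of all but at most $D$ summands. Hence $ES_j\le Cv$ and $\sum_j\operatorname{Var}S_j\le CDv^2$. This proves the first claim.

Put $r_c^2=\operatorname{Tr}\rho X_c^2$. Integrating the gradient along a segment gives
$$|\Phi(X)-\Phi(Y_c)|\le|X_c|\big(|[\nabla\Phi(Y_c)]_c|+2r_c\big).$$
Since $X_c$ and $Y_c$ are independent,
$$E|X_c|^2|[\nabla\Phi(Y_c)]_c|^2\le K^2vE|[\nabla\Phi(Y_c)]_c|^2\le2K^2vE\big(|[\nabla\Phi(X)]_c|^2+r_c^2\big).$$
Now use (2.1) and $\sum_c(v+|X_c|^2)r_c^2\le\Lambda\operatorname{Tr}\rho$. ∎

Call a function $q\ge0$ on Hermitian matrices *$\lambda$-dominated* if $q(Z)^2\le\operatorname{Tr}\rho Z^2$ for all $Z$, for some $\rho\ge0$ with $\operatorname{Tr}\rho\le\lambda^2$. The constants $\lambda$ add under sums and integrals, because $(\sum q_i)^2\le(\sum\lambda_i)\sum q_i^2/\lambda_i$.

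Call $\Phi$ *$\lambda$-regular* if, for every $Y$, we have $|\nabla\Phi(Y)|\le\lambda$ and the function $Z\mapsto|\nabla\Phi(Y+Z)-\nabla\Phi(Y)|$ is $\lambda$-dominated. For such $\Phi$, Lemma 5 gives
$$\operatorname{Var}\Phi(X)\le C\lambda^2D^{3/2}v.\tag{2.6}$$

**Lemma 6.** *For Hermitian $B,H$, put*
$$\Phi_B(Y)=\operatorname{Tr}Bf'(Y),\qquad\Psi_{B,H}(Y)=\Phi_B(Y+H)-\Phi_B(Y).$$
*Then $\Phi_B$ is $C|B|$-regular and $\Psi_{B,H}$ is $C|B||H|$-regular.*

*Proof.* Duhamel's formula reads
$$e^{is(Y+Z)}-e^{isY}=is\int_0^1e^{i(1-u)s(Y+Z)}Ze^{iusY}du .$$
Since $|ZM|^2=\operatorname{Tr}MM^*Z^2$, the function $Z\mapsto|(e^{is(Y+Z)}-e^{isY})B|$ is $|s||B|$-dominated. Taking adjoints gives the same with $B$ on the left.

The gradient of $\operatorname{Tr}Be^{itY}$ is $it\int_0^1e^{iutY}Be^{i(1-u)tY}du$. This function is therefore $C(1+|t|)^2|B|$-regular.

Applying Duhamel's formula twice shows that the gradient of $\operatorname{Tr}B(e^{it(Y+H)}-e^{itY})$ is an integral, of total mass $t^2$, of products
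$$J_1BJ_2HJ_3\quad\text{and}\quad J_1HJ_2BJ_3.$$
Here each $J_k$ is $e^{isY}$ or $e^{is(Y+H)}$ with $|s|\le|t|$. Each product has Hilbert–Schmidt norm at most $|B||H|$.

The increment of such a product under $Y\to Y+Z$ telescopes into three terms. In each term, the increment of one $J_k$ is adjacent to $B$ or $H$. Bound that adjacent pair as above and the other factors in operator norm. The norm of each term is then $|t||B||H|$-dominated. Integrating against $|\nu|(dt)$ proves both claims. ∎

The next lemma is used in all three theorems.

**Lemma 7.** *Let $\xi_c=E[F\mid X_c]-EF$. Then*
$$\Delta_cF=\xi_c+\operatorname{Tr}\big(X_cE_c[f'(X)^\circ]\big)+e_c,\qquad\sum_cEe_c^2\le CD^{3/2}Lv\le C\delta^2 .$$

*Proof.* Put $u_c=\Delta_cF-\operatorname{Tr}(X_cE_cf'(X))$. The identity holds with $e_c=u_c-E[u_c\mid X_c]$. Write $x=X_c$ and $x'=X_c'$. We have
$$\operatorname{Tr}f(Y+x)=\operatorname{Tr}f(Y)+\operatorname{Tr}xf'(Y)+\int_0^1\Psi_{x,tx}(Y)\,dt.\tag{2.7}$$
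Since $E'x'=0$, it follows that
$$u_c=E'\Big[\int_0^1(\Psi_{x,tx}-\Psi_{x',tx'})(Y_c)\,dt-\Psi_{x,x'}(Y_c)\Big].$$
For fixed $x$, this is a $C(|x|^2+E|X_c|^2)$-regular function of $Y_c$. Applying (2.6) to $Y_c$ gives $Ee_c^2\le CD^{3/2}vE|X_c|^4$. Sum over $c$ using (2.2). ∎

## 3. Proof of Theorem 1

Let $N\le n^2$ be the number of classes. For a set $A$ of classes, let $E^A$ be conditional expectation given $(X_b)_{b\in A}$, and put $F_A=E^AF^\circ$. For $c\notin A$ put
$$d_{A,c}=F_{A\cup c}-F_A=E^{A\cup c}\Delta_cF,\qquad W_A=\sum_{c\notin A}E_cd_{A,c}^2 .$$

For $\#A=k<N$, let $\omega_A=[\binom Nk(N-k)]^{-1}$. This is the probability that, in a uniformly random ordering, the set of predecessors of a given $c\notin A$ is exactly $A$. Thus $\sum_A\omega_A\sum_{c\notin A}$ is the average over orderings of a sum along the ordering. In particular,
$$\sum_{A\not\ni c}\omega_A=1,\qquad\sum_A\omega_AEW_A=\sigma^2,\qquad\sum_A\omega_A=\sum_{j=1}^N\frac1j\le1+2\log n .\tag{3.1}$$

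**Step 1: replacement.** Let $h_A(x)=Eh\big(x+(\sigma^2-EF_A^2)^{1/2}\mathcal N\big)$. Fix $A$ and $c\notin A$, and put $d=d_{A,c}$ and $s^2=Ed^2$. Then $h_A(x)=Eh_{A\cup c}(x+s\mathcal N)$, $E_cd=0$ and $s^3\le E|d|^3$. Taylor's formula gives
$$Eh_{A\cup c}(F_{A\cup c})-Eh_A(F_A)=\tfrac12E\big[h''_{A\cup c}(F_A)(E_cd^2-s^2)\big]+O(\|h'''\|_\infty E|d|^3).$$
Since $\|h''_{A\cup c}-h''_A\|_\infty\le s\|h'''\|_\infty$, we may replace $h''_{A\cup c}$ by $h''_A$, which does not depend on $c$. Summing with the weights $\omega_A$ telescopes the left side, so
$$|Eh(F^\circ)-Eh(\sigma\mathcal N)|\le\|h''\|_\infty\sum_A\omega_AE|W_A^\circ|+C\|h'''\|_\infty\sum_A\omega_A\sum_{c\notin A}E|d_{A,c}|^3.\tag{3.2}$$

**Step 2: third moments.** By (2.7), $\Delta_cF=\alpha_c+\beta_c$, where
$$\alpha_c=\operatorname{Tr}X_cf'(Y_c),\qquad|\beta_c|\le|X_c|^2+E|X_c|^2.$$
The entries of $f'(Y_c)$ have modulus at most one, so $|[f'(Y_c)]_c|^2\le L$. By (2.5),
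$$\sum_cE|[f'(Y_c)]_c|^2\le2E|f'(X)|^2+2\sum_cE|X_c|^2\le Cn.$$
For $p<\infty$, independence and (2.2) now give
$$\sum_cE|\alpha_c|^p\le Cv^{p/2}L^{p/2-1}n\le C\delta^p,\qquad\sum_cE\beta_c^4\le Cnv^3\le C\delta^4 .$$
For real $a,b$, considering whether $\max(|a|,|b|)\le\delta$ shows that
$$|a+b|^3\le2\delta(a+b)^2+8\delta^{3-p}|a|^p+8\delta^{-1}b^4.$$
Apply this to $a=E^{A\cup c}\alpha_c$ and $b=E^{A\cup c}\beta_c$. Jensen's inequality and (3.1) yield
$$\sum_A\omega_A\sum_{c\notin A}E|d_{A,c}|^3\le C(\delta\sigma^2+\delta^3).\tag{3.3}$$
If $p=\infty$, then $|a|\le K\delta$, so $|a+b|^3\le2K\delta(a+b)^2+8b^4/\delta$. This again gives (3.3).

**Step 3: conditional variances.** Fix $A$ and let $M=E^Af'(X)^\circ$. Lemma 7 gives
$$d_{A,c}=\xi_c+\operatorname{Tr}X_cM+E^{A\cup c}e_c.$$
For deterministic Hermitian $H$, define
$$\psi(H)=\Big(\sum_{c\notin A}E(\xi_c+\operatorname{Tr}X_cH)^2\Big)^{1/2}.$$
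This function is convex, and it is $K\sqrt v$-Lipschitz by (2.3). The triangle inequality, applied with $(X_b)_{b\in A}$ fixed, gives
$$E\big(\sqrt{W_A}-\psi(M)\big)^2\le\sum_{c\notin A}Ee_c^2.\tag{3.4}$$

Let $B=\nabla\psi(M)$, with $B=0$ if $\psi(M)=0$. This is a subgradient, it depends only on $(X_b)_{b\in A}$, and $|B|\le K\sqrt v$. By convexity, resampling $X_b$ for $b\in A$ decreases $\psi(M)$ by at most
$$E\big[\Phi_B(X)-\Phi_B(X-Z_b)\,\big|\,(X_a)_{a\in A},X'\big].$$
The one-sided form of (2.1) and Jensen's inequality give
$$\operatorname{Var}\psi(M)\le E\sum_b|\Phi_B(X)-\Phi_B(X-Z_b)|^2.$$

Lemma 6 is deterministic, so it applies to each realization of $B$. It gives $|\nabla\Phi_B(X)|^2\le Cv$ and a single $\rho\ge0$, with $\operatorname{Tr}\rho\le Cv$, such that for all $b$,
$$|\Phi_B(X)-\Phi_B(X-Z_b)|\le|Z_b|\Big(|[\nabla\Phi_B(X)]_b|+(\operatorname{Tr}\rho Z_b^2)^{1/2}\Big).$$
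Consequently,
$$\operatorname{Var}\psi(M)\le Cv\,E\Big[\max_b|Z_b|^2+\Big\|\sum_b|Z_b|^2Z_b^2\Big\|\Big]\le Cv\big((nv^3)^{1/4}+D^{3/2}v\big)\le\frac{C\delta^2}{\sqrt n}.$$
Here we applied (2.2) with $q=8$, and Lemma 5, to $X-X'$.

Combining this with (3.4), (3.1) and Lemma 7 gives
$$\sum_A\omega_A\operatorname{Var}\sqrt{W_A}\le2\sum_cEe_c^2+C\delta^2\frac{1+2\log n}{\sqrt n}\le C\delta^2.$$
For $W\ge0$ with an independent copy $\tilde W$, factoring a difference of squares gives
$$E|W^\circ|\le E|W-\tilde W|\le(8\,EW\operatorname{Var}\sqrt W)^{1/2}.$$
By Cauchy–Schwarz and (3.1), $\sum_A\omega_AE|W_A^\circ|\le C\sigma\delta$.

Insert this bound and (3.3) into (3.2), applied to $h(\cdot/\sigma)$. The distance is at most $C(\delta/\sigma+\delta^3/\sigma^3)$. It is also at most $1$, by Taylor's formula at zero. This proves Theorem 1. ∎

## 4. The Chebyshev structure

From now on assume (M) and $D=n^{o(1)}$. Write $G\prec y$ if $\|G\|_q=O(n^\varepsilon y)$ for all finite $q$ and all $\varepsilon>0$. The norms
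$$\|M\|_{(q)}=\big(n^{-1}E\operatorname{Tr}(M^*M)^{q/2}\big)^{1/q}$$
satisfy Hölder's inequality.

We use the noncommutative Khintchine inequality [LP], combined with symmetrization. For independent Hermitian random matrices $H_j$ of any dimension, it gives
$$E\operatorname{Tr}\Big(\sum_jH_j^\circ\Big)^{2k}\le C_k\,E\operatorname{Tr}\Big(\sum_jH_j^2\Big)^k.\tag{4.1}$$
By (2.4), $\sum_cX_c^2\le D\operatorname{diag}(X^2)$, and each $(X^2)_{jj}$ has bounded moments of every order. Using (4.1) and (2.4) with arbitrarily high moments, we obtain
$$\|EX^2\|\le CD,\quad\|X\|_{(q)}\le C_q\sqrt D,\quad\|X\|+\Big\|\sum_cX_c^2\Big\|\prec1,\quad\max_c\|X_c\|\prec n^{-1/2}.\tag{4.2}$$
The same bounds hold for $X-X'$.

When $\eta\le1$, write $M\approx\tilde M$ if for each $\varepsilon\in(0,1)$ there is a constant $C$, independent of $n$, with
$$\|M-\tilde M\|_{(2)}\le CD^C\theta^{1-\varepsilon}.$$
Since $\theta\ge n^{-1/2}$, this holds whenever $|M-\tilde M|\prec1$. In particular, it holds if $\|M-\tilde M\|\prec n^{-1/2}$.

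**Proposition 8.** *If $\eta\le1$, then $U_k(X)\approx Q_k$ for every $k\ge0$.*

*Proof.* **Step 1: a creation operator.** Put $\mathcal A(M)=\sum_cX_cE_cM$. Then $\mathcal A(Q_k)=Q_{k+1}$.

Let $M=\sum_A\pi_AM$ be the orthogonal Hoeffding decomposition: $\pi_AM$ depends only on the classes in $A$ and is annihilated by $E_c$ for $c\in A$. Then $\pi_A\mathcal A(M)=\sum_{c\in A}X_c\pi_{A\setminus c}M$.

If the entries of $M$ are polynomials of degree at most $k$ in those of $X$, then $\pi_AM=0$ for $\#A>k$. Hence
$$E|\mathcal A(M)|^2\le(k+1)\sum_A\sum_{c\notin A}E|X_c\pi_AM|^2\le(k+1)\|EX^2\|\,E|M|^2.\tag{4.3}$$

**Step 2: the covariance map.** Put
$$\hat{\mathcal S}(M)=\sum_cX_cMX_c,\qquad\mathcal S(M)=E'[X'MX'].$$
We regard these as operators on the $n^2$-dimensional Hilbert–Schmidt space. Applying Cauchy–Schwarz to $E'\operatorname{Tr}((X'B)^*MX')$ gives $\|\mathcal S\|\le\|EX^2\|\le CD$.

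The operators $H_c:M\mapsto X_cMX_c$ are independent and self-adjoint, and
$$\Big\|\sum_cH_c^2\Big\|\le\max_c\|X_c\|^2\,\Big\|\sum_cX_c^2\Big\|\prec n^{-1}.$$
Thus (4.1) gives
$$\|\hat{\mathcal S}-\mathcal S\|\prec n^{-1/2}.\tag{4.4}$$

Let $k\ge1$, let $B$ be deterministic, and let $X^{(1)},\dots,X^{(k)}$ be independent copies of $X$. Terms of $Q_k$ with different sets of classes are orthogonal. Therefore, using (2.3) in the last step,
$$\begin{aligned}E|\operatorname{Tr}BQ_k|^2&\le k!\sum_{c_1,\dots,c_k\text{ distinct}}E|\operatorname{Tr}BX_{c_1}\cdots X_{c_k}|^2\\&\le k!\,E|\operatorname{Tr}BX^{(1)}\cdots X^{(k)}|^2\le C_kD^{k-1}v|B|^2.\end{aligned}\tag{4.5}$$
Write $\mathcal S(M)_{ij}=\operatorname{Tr}B^{ij}M$. Then
$$\sum_{i,j}|B^{ij}|^2=\sum_{i,r,s,j}|Ex_{ir}x_{sj}|^2\le CL,$$
because at most $n^2L$ terms are nonzero. Hence
$$\|\mathcal S(Q_k)\|_{(2)}^2\le C_kD^{k-1}v^2,\qquad\text{so }\mathcal S(Q_k)\approx0\text{ for }k\ge1.\tag{4.6}$$
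Also $\mathcal S(I)=EX^2\approx I$.

**Step 3: action on powers.** We have
$$X^{l+1}-\mathcal A(X^l)=\sum_cX_c\big(X^l-E'(X-Z_c)^l\big).$$
Expand the last power. Since $E'Z_c=X_c$, the terms with one factor $Z_c$ contribute $\sum_{j<l}\hat{\mathcal S}(X^j)X^{l-1-j}$.

Each remaining term has the form $\pm E'\sum_cX_cM_cZ_cX^i$, where $M_c$ is a word in $X$ and $Z_c$ containing $Z_c$. By (4.2),
$$\Big\|\sum_cX_cM_cZ_c\Big\|\le\Big\|\sum_cX_c^2\Big\|^{1/2}\max_c\|M_c\|\,\Big\|\sum_cZ_c^2\Big\|^{1/2}\prec n^{-1/2}.$$
Together with (4.4), this gives
$$X^{l+1}-\mathcal A(X^l)\approx\sum_{j=0}^{l-1}\mathcal S(X^j)X^{l-1-j}.\tag{4.7}$$

**Step 4: induction.** The case $k=0$ is trivial. Assume the claim up to $k$, and let $\mu_j=\int x^jd\mu$.

For $j\le k$, the polynomial $x^j-\mu_j$ is a combination of $U_1,\dots,U_j$. Step 2 therefore gives $M:=\mathcal S(X^j)-\mu_jI\approx0$. Hölder's inequality and (4.2) give $\|M\|_{(4)}\le CD^C$. Since
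$$\|MX^i\|_{(2)}\le\|M\|_{(2)}^{1-\varepsilon}\|M\|_{(4)}^{\varepsilon}\|X^i\|_{(4/\varepsilon)},$$
we also have $MX^i\approx0$. For $l\le k$ we may thus replace $\mathcal S(X^j)$ by $\mu_jI$ in (4.7). For every polynomial $P$ of degree at most $k$, this yields
$$\mathcal A(P(X))\approx XP(X)-\tilde P(X),\qquad\tilde P(x)=\int\frac{P(x)-P(y)}{x-y}\,\mu(dy).$$
The recurrence $U_{k+1}=xU_k-U_{k-1}$, with $U_{-1}=0$, and the identity $\widetilde{xP}=x\tilde P+\int P\,d\mu$ show that $\tilde U_k=U_{k-1}$. Using (4.3), we conclude that
$$Q_{k+1}=\mathcal A(Q_k)\approx\mathcal A(U_k(X))\approx U_{k+1}(X).\qquad∎$$

The next lemma turns an approximation of $f'(X)$ into an approximation of the fluctuations of $\operatorname{Tr}f(X)$.

**Lemma 9.** *Let $(b_k)_{k\ge1}$ be a finitely supported real sequence. Put*
$$R=f'(X)-\sum_kkb_kQ_{k-1},\qquad r=\|R\|_{(2)},\qquad\kappa=\|f\|_*+|b_2|<\infty.$$
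*For every $\varepsilon\in(0,1)$,*
$$\Big\|F^\circ-\sum_kb_k\Gamma_k\Big\|_2\le C_\varepsilon\sqrt L\,\big(r+\kappa^\varepsilon r^{1-\varepsilon}+\kappa D^{3/4}\sqrt v\big).$$

*Proof.* By homogeneity take $\kappa=1$. The classes are disjoint and symmetric, so $\operatorname{Tr}Q_2=0$ and $\operatorname{Tr}X^2=\sum_c|X_c|^2$. The variable to be estimated is therefore $G+\sum_c\zeta_c$, where
$$G=F^\circ-\sum_c\xi_c-\sum_{k\ge2}b_k\operatorname{Tr}Q_k,\qquad\zeta_c=\xi_c-b_1\operatorname{Tr}X_c-b_2(|X_c|^2)^\circ .$$
Cyclicity of the trace gives
$$\Delta_c\operatorname{Tr}Q_k=k\operatorname{Tr}(X_cE_cQ_{k-1}).\tag{4.8}$$
By Lemma 7, $\Delta_cG=\operatorname{Tr}(X_cE_cR^\circ)+e_c$. So (2.1) and (2.3) give $EG^2\le CL(r^2+D^{3/2}v)$.

The variables $\zeta_c=\zeta_c(X_c)$ are independent and centered. Put $g_c(x)=Ef'(Y_c+x)$ and $R_c(X_c)=E[R^\circ\mid X_c]$. Then
$$g_c(X_c)=b_1I+2b_2X_c+ER+R_c(X_c).$$
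By Duhamel's formula, the third derivative of $t\mapsto\operatorname{Tr}f(Y+tZ)$ is bounded by $|Z|^3$. The trapezoidal rule gives
$$\xi_c(X_c)-\xi_c(X_c')=\tfrac12\operatorname{Tr}Z_c\big(g_c(X_c)+g_c(X'_c)\big)+O(|Z_c|^3).$$
On passing to $\zeta_c$, the $b_1$ and $b_2$ terms cancel exactly:
$$\zeta_c(X_c)-\zeta_c(X'_c)=\operatorname{Tr}(Z_c\,ER)+\tfrac12\operatorname{Tr}Z_c\big(R_c(X_c)+R_c(X'_c)\big)+O(|Z_c|^3).$$
Using (2.2) and (2.3), we obtain
$$\sum_cE\zeta_c^2\le CLr^2+C\sum_cE|Z_c|^2|R_c|^2+CLv .$$

Orthogonality gives $\sum_cE|R_c|^2\le nr^2$. Since $g_c$ is $1$-Lipschitz, $|R_c|\le3(|X_c|+E|X_c|)$. By Hölder's inequality and (2.2),
$$\sum_cE|Z_c|^2|R_c|^2\le(nr^2)^{1-\varepsilon}\Big(\sum_cE|Z_c|^{2/\varepsilon}|R_c|^2\Big)^\varepsilon\le C(nr^2)^{1-\varepsilon}(nv^{1/\varepsilon})^\varepsilon=CLr^{2-2\varepsilon}.\qquad∎$$

Finally, we record the covariances of the $\Gamma_m$. For $m\ge3$, $\Gamma_m$ has only Hoeffding components of order $m$, while $\Gamma_1$ and $\Gamma_2$ have order one. Thus
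$$E\Gamma_m\Gamma_l=0\quad(m\ne l,\ \{m,l\}\ne\{1,2\}),\qquad|E\Gamma_1\Gamma_2|\le\frac{CL}{\sqrt n},\qquad V_m\le C_mD^{m-1}L.\tag{4.9}$$
The middle bound holds because at most $nL$ of the covariances $\operatorname{Cov}(x_{ii},|x_{jk}|^2)$ are nonzero. The last follows from (4.5) with $B=I$, or from (2.2) when $m=2$.

## 5. Proofs of Theorems 2 and 3 and Corollary 4

### Proof of Theorem 2

Let $P$ be a polynomial of degree at most $m$ with coefficients bounded in $n$. Fix $\chi\in C_c^\infty$ equal to one on $[-1,1]$, and put $f(x)=P(x)\chi(x/n^\varepsilon)$. Scaling gives $\|f\|_*\le Cn^{m\varepsilon}$. Moreover,
$$|\operatorname{Tr}(f-P)(X)|+|(f'-P')(X)|\le Cn(1+\|X\|)^m\mathbf 1_{\|X\|>n^\varepsilon}.$$
By (4.2), the $L^2$ norm of the right side is smaller than any power of $n$.

**(a)** Take $P=T_m$ and $b_k=\mathbf 1_{k=m}$ in Lemma 9. Proposition 8 gives $r\le CD^C\theta^{1-\varepsilon}$. Since $\theta\ge n^{-1/2}$, $D=n^{o(1)}$ and $\varepsilon$ is arbitrary, the first estimate follows. The second follows from the first and (4.9).

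**(b)** Now $\sqrt L\,\theta=O(n^{-\gamma/2})$. Take a nonzero finite combination $P=\sum t_mT_m/\sqrt{V_m}$. Its coefficients are bounded. The first estimate in (a), together with (4.9), gives $\operatorname{Var}\operatorname{Tr}P(X)\to\sum t_m^2$.

Apply Theorem 1 to the cutoff $f$. For $\varepsilon$ small and $p$ large, $\|f\|_*\delta\to0$. The Cramér–Wold device finishes the proof.

**Comparison with [SS].** We show that $V_m=V_n(m)+O(D^mL^2/n)$. This error is absorbed in (a) and is $o(1)$ in (b).

For $m=1$ the two quantities agree. For $m=2$ they differ by the terms involving diagonal entries, which total $O(L/n)$.

For $m\ge3$, $V_m$ is $n^{-m}$ times a sum of bounded weights over pairs of closed walks of length $m$. The two walks use the same $m$ distinct classes, matched by a permutation. The sum $V_n(m)$ keeps exactly the pairs with no diagonal step and a dihedral permutation.

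At most $LD^{l-1}$ walks of length $l\ge1$ have a prescribed sequence of classes. Hence $O(n^{m-1}LD^{m-1})$ pairs contain a diagonal step.

If the permutation is not dihedral, some two adjacent steps of the second walk have non-adjacent partners. Choose the other $m-2$ steps of the second walk, in at most $n^{m-1}$ ways. Their partners form two nonempty arcs containing all vertices of the first walk, which gives at most $L^2D^{m-4}$ choices. The last vertex of the second walk has at most $D$ choices. The total is $O(n^{m-1}L^2D^m)$, as required. This count refines Lemma 3 of [SS]. ∎

### Proof of Theorem 3

**A variance bound.** Suppose $g\in C^2$, $|g'(0)|\le1$ and $|g''(x)|\le1+x^{2k}$. We claim that
$$\operatorname{Var}\operatorname{Tr}g(X)\le C_kL.\tag{5.1}$$
We have $|g'(x)-g'(y)|\le|x-y|(1+x^{2k}+y^{2k})$. For $Y=X-tX_c$ with $t\in[0,1]$, formula (2.5) therefore gives
$$|g'(X)-g'(Y)|\le|X_c|+|X^{2k}X_c|+|X_cY^{2k}|\le(1+\Theta)|X_c|+2|X^{2k}X_c|,$$
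where $\Theta=\max_{c,t}\|(X-tX_c)^{2k}-X^{2k}\|\prec n^{-1/2}$.

Thus Lemma 5 applies with $\rho=2(1+\Theta)^2I+8X^{4k}$. Since $D=O(1)$, (4.2) gives $\|\operatorname{Tr}\rho\|_2\le Cn$ and $E|g'(X)|^2\le Cn$. This proves (5.1).

Fix $k$ large in terms of the growth of $f''$. Cutting off and mollifying gives, for each $\varepsilon>0$, a function $f_\varepsilon\in C_c^\infty$ such that $(f-f_\varepsilon)/\varepsilon$ satisfies the hypotheses of (5.1). With $F_\varepsilon=\operatorname{Tr}f_\varepsilon(X)$, we get
$$\|F^\circ-F_\varepsilon^\circ\|_2\le C\varepsilon\sqrt L,\qquad\|f'-f'_\varepsilon\|_{L^2(\mu)}\le C\varepsilon.\tag{5.2}$$

**(a)** The variance bound follows from (5.1). For $p=8$ we have $\delta/\sqrt L=O(v^{3/8})\to0$. Along any subsequence on which $\operatorname{Var}F_\varepsilon/L$ converges, Theorem 1 gives the assertion for $f_\varepsilon$ if the limit is positive. If the limit is zero, the assertion is trivial.

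Both terms in the assertion are Lipschitz functions of $F^\circ/\sqrt L\in L^2$. Hence (5.2) transfers it to $f$.

**(b)** Now $\theta\to0$. Proposition 8 gives $n^{-1}E\operatorname{Tr}U_k(X)\to0$ for $k\ge1$. The mean spectral measure therefore converges to $\mu$ with all moments. It follows that
$$n^{-1}E\operatorname{Tr}g(X)\to\int g\,d\mu$$
for every continuous $g$ of polynomial growth. In particular, $\|Q_k\|_{(2)}\to1$. By (4.8), (2.1) and (2.3), and by (4.9) when $k=2$,
$$\limsup_nV_k/L\le Ck^2,\qquad C\text{ independent of }k.\tag{5.3}$$

Integration by parts gives $f'=\sum_kk\hat f_kU_{k-1}$ in $L^2(\mu)$. Suppose first that $f\in C_c^\infty$, and apply Lemma 9 with $b_k=\hat f_k\mathbf 1_{k\le m}$. By Proposition 8 and the convergence just proved,
$$\lim_n r^2=\sum_{k>m}k^2\hat f_k^2 .$$
This tends to zero as $m\to\infty$, which proves the expansion for such $f$.

For general $f$, use $f_\varepsilon$. By (4.9), (5.3) and (5.2), uniformly in $m$,
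$$\limsup_n\frac1L\Big\|\sum_{k\le m}\widehat{(f-f_\varepsilon)}_k\Gamma_k\Big\|_2^2\le C\|f'-f'_\varepsilon\|^2_{L^2(\mu)}\le C\varepsilon^2 .$$
Together with (5.2), this proves the expansion for $f$.

If $V_k/L\to w_k$, the expansion and (4.9) give $\operatorname{Var}F/L\to\sum w_k\hat f_k^2$. This sum is finite by (5.3). Now apply (a). ∎

### Proof of Corollary 4

The class of $(i,j)$ consists of the pairs $(gi,gj)$ and $(gj,gi)$. Hence $D$ is at most twice the largest stabilizer order, and $L=2T$ for large $n$.

If $(q,i)\sim(q,j)$ with $i\ne j$, then $q$ has a nontrivial stabilizer or $i$ lies in the orbit of $q$. Thus $\hat\alpha_0\le D(o(n^2)+nT)=o(n^2)$, and $\eta\to0$ by (1.2).

Call a tuple of indices *generic* if its entries have trivial stabilizers and lie in distinct orbits. All but $o(n^k)$ of the $k$-tuples are generic. The class of $(i,i)$ has size $T$ for generic $i$, and the class of a generic pair has size $2T$. Therefore
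$$V_1/T\to s_d^2,\qquad V_2/T\to2(m_4-1).$$

For $k\ge3$, the classes used by a generic closed walk form $T$ disjoint $k$-cycles. Exactly $2kT$ closed walks use each of these classes once, and each resulting pair has weight one. A non-generic walk has at most $k!LD^{k-1}=O(T)$ partners. So $V_k/T\to2k$, and Theorem 3 gives the convergence in law.

Under the boundedness assumptions, almost surely,
$$\sum_c\big(F(X)-F(X-Z_c)\big)^2\le C\sum_c\big(|Z_c|^2|[f'(X)]_c|^2+|Z_c|^4\big)\le CL.$$
By [BLM2], an almost sure bound $b$ on this sum implies $P(|F^\circ|>t)\le2e^{-t^2/(4b)}$. Hence $e^{F^\circ/\sqrt T}$ is uniformly integrable, and the last claim follows. ∎

## 6. Sharpness

Let $2\le L\le n$ and $1\le k\le n/L$. Take independent random signs above the diagonal. On the diagonal, take $k$ classes of size $L$, with all $a_{ii}$ in the $j$-th class equal to $\zeta_j$, where the $\zeta_j$ are i.i.d. and centered. Set the other diagonal entries to zero, as singleton classes. Then
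$$D=1,\qquad\hat\alpha_0=0,\qquad F=\operatorname{Tr}X=\frac L{\sqrt n}\sum_{j=1}^k\zeta_j .$$

**The criterion in Theorem 1.** Take $k=\lfloor n/L\rfloor$. Let $\zeta_j=\pm k^{1/p}$ with probability $1/(2k)$ each, and $\zeta_j=0$ otherwise. Then $K_p=1$ and $\delta/3\le\sigma\le\delta$, while $F/\sigma$ is integer-valued. Testing with $(2\pi)^{-3}\cos2\pi x$ bounds the distance below by an absolute constant. So $\sigma/\delta\to\infty$ cannot be weakened to $\sigma\ge\delta/3$.

**The rate for $p=\infty$.** Give $\zeta_j$ a fixed bounded law with variance one and $E\zeta_j^3\ne0$. Then $\delta/\sigma=2/\sqrt k$. Expanding the characteristic function gives
$$E\sin(F/\sigma)=-\frac{e^{-1/2}E\zeta_1^3}{6\sqrt k}+O(1/k).$$
For large $k$, the distance is therefore at least a constant times $\delta/\sigma$.

**The exponent $1/2$ in Theorem 2(b).** Take $k=1$, $\zeta_1=\pm1$ and $L=\lfloor\sqrt n\rfloor$. All the other hypotheses hold and $V_1\to1$, but $\operatorname{Tr}T_1(X)$ converges to a random sign.

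**The condition $L=o(n)$ in Theorem 3.** In the same example, take $L=\lfloor\beta n\rfloor$ for any fixed $\beta\in(0,1]$. Then $\operatorname{Tr}X/\sqrt L$ converges to $\sqrt\beta$ times a random sign, which is not Gaussian.

## References used in the proofs

[SS] J. Schenker and H. Schulz-Baldes, *Gaussian fluctuations for random matrices with correlated entries*, Int. Math. Res. Not. (2007).

[BLM1] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013).

[BLM2] S. Boucheron, G. Lugosi and P. Massart, *Concentration inequalities using the entropy method*, Ann. Probab. 31 (2003).

[LP] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986).
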